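\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Svn}{\mathcal{S}_{v_n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
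\newtheorem{warning}[theorem]{Warning}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Unstable chromatic homotopy theory is not algebraic]{Unstable and multiplicative chromatic homotopy theory is not algebraic at any prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that chromatic algebraicity at large primes has no analogue for $v_n$-periodic spaces, or for $\E_m$-algebras in $E(n)$-, $K(n)$- or $T(n)$-local spectra. The failure occurs at every prime and every positive height, and is already visible in the homotopy $2$-category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask whether the algebraicity of chromatic homotopy theory at large primes extends beyond the stable setting, and prove that it does not. At every prime and every height $0<n<\infty$, we rule out algebraic models for
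\begin{enumerate}
\item the $v_n$-periodic homotopy theory of spaces, and
\item the homotopy theory of $\E_m$-algebras in $E(n)$-, $K(n)$- or $T(n)$-local spectra, for all $1\le m\le\infty$.
\end{enumerate}

There are good reasons to hope for such models. At height zero they exist: simply connected rational spaces are described by dg Lie algebras \cite{Quillen}, and rational ring spectra by dg algebras. At positive height, Patchkoria and Pstr\k{a}gowski proved Franke's conjecture \cite{Franke,PP}. It gives an equivalence of homotopy $k$-categories
\begin{equation}\label{eq:franke}
h_k\,\Sp_{E(n)}\simeq h_k\,\D^{per}(E(n)_*E(n)),\qquad k=2p-2-n^2-n,
\end{equation}
whenever $k>0$, where the right hand side consists of differential comodules. For larger primes, Barkan made the equivalence symmetric monoidal \cite{Barkan}. Heuts identified $v_n$-periodic spaces with Lie algebras in $T(n)$-local spectra \cite{Heuts}. One might therefore expect local ring spectra, and at least $v_1$-periodic spaces, to be described at large primes by chain complexes with products and power operations.

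To exclude all such descriptions at once, we use a permissive definition.

\begin{definition}\label{def:model}
Let $\C$ be an $\infty$-category with a functor $\pi_0\colon h\C\to\mathrm{Ab}$. A \emph{model} for $\C$ is an $\infty$-category $\D$ with finite limits, together with an equivalence $\Psi\colon h_2\C\to h_2\D$. The model is \emph{algebraic} if at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a left exact functor $U\colon\D\to\D(\Z)$ to the derived $\infty$-category of $\Z$, and a natural isomorphism $H_0\circ U\circ\Psi\cong\pi_0$.
\item[(b)] For every $X\in\D$, the tangent $\infty$-category $\Sp(\D_{/X})$ is $\Z$-linear.
\end{enumerate}
\end{definition}

Condition (a) says that homotopy is computed by an underlying chain complex. It puts no restriction on the structure which these complexes carry. Condition (b) asks nothing of $\Psi$.

\begin{example}
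Suppose that $\D$ has a left exact forgetful functor $u$ to a $\Z$-linear stable $\infty$-category $\mathcal W$, and that $\Psi$ identifies $\pi_0$ with $[w,u(-)]$ for some $w\in\mathcal W$. Then (a) holds, with $U=\mathrm{RHom}(w,u(-))$. This covers algebras over an arbitrary monad on $\mathcal W$, provided that $\Psi$ takes the free object on one generator to a free algebra. The monad may encode divided powers, a Frobenius lift or Hecke operators.
\end{example}

\begin{example}
If $\mathcal W$ is a presentably symmetric monoidal, $\Z$-linear stable $\infty$-category, then $\Alg_{\E_k}(\mathcal W)$ satisfies (b), since its tangent $\infty$-categories are $\infty$-categories of modules in $\mathcal W$ \cite[7.3.4.13]{HA}.
\end{example}

By (\ref{eq:franke}), the $\infty$-category of $E(n)$-local spectra has a model satisfying both (a) and (b) when $2p-4\ge n^2+n$. We now state our main result. Write $\Svn$ for the localization of pointed spaces at the $v_n$-periodic equivalences, and $\Phi\colon\Svn\to\Sp_{T(n)}$ for the Bousfield--Kuhn functor.

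\begin{theorem}[Non-algebraicity, \S\ref{sub:final}]\label{thm:main}
Let $p$ be any prime and let $0<n<\infty$. None of the following has an algebraic model:
\begin{enumerate}
\item the $\infty$-category $\Svn$, with the functor $\pi_0\Phi$;
\item the $\infty$-category $\Alg_{\E_m}(\V)$, with the usual functor $\pi_0$, where $1\le m\le\infty$ and $\V$ is any homological localization of spectra in which $K(n)$ is local.
\end{enumerate}
\end{theorem}

Part (2) applies to $\Sp_{E(n)}$, $\Sp_{K(n)}$, $L_n^f\Sp$ and $\Sp_{T(n)}$. In particular, the monoidal form of (\ref{eq:franke}) does not extend to coherent algebras, however large the prime is.

\begin{warning}
Our theorem concerns homotopy $2$-categories. We need this level to recognize pullbacks, and (\ref{eq:franke}) reaches it at all but finitely many primes. We do not settle whether there is an equivalence of bare homotopy $1$-categories.
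\end{warning}

\subsection{Tangent $\infty$-categories}

The equivalence (\ref{eq:franke}) holds because homology takes values in an abelian category whose cohomological dimension is small compared to $p$. For spaces and rings, the tangent $\infty$-categories at different objects have unbounded dimension. Our proof shows that a model must describe all of them.

In more detail, the homotopy $2$-category determines the homotopy category of a tangent $\infty$-category and its fibre sequences, under a mild hypothesis (Theorem~\ref{thm:tangent}). In both cases of Theorem~\ref{thm:main}, one finds among these tangent $\infty$-categories modules with arbitrarily many commuting operators $t_1,\dots,t_d$. Inverting subsets of the $t_i$ gives a cube of localization functors. This cube is characterized by universal properties, so it is coherent in every model.

In an algebraic model, we can tensor the cube with any diagram of abelian groups. Transporting the result back and smashing with $K(n)$, we realize the reduction of an arbitrary local system of lattices as a summand of the homotopy of a diagram of $K(n)$-modules. The $k$-invariant $Q_n$ forbids this. No knowledge of telescopic homotopy groups is needed.

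\subsection{Summary of contents}

In \S\ref{sec:tangent}, we recover tangent $\infty$-categories from homotopy $2$-categories. In \S\ref{sec:polynomial}, we identify suitable tangent $\infty$-categories of rings and of $v_n$-periodic spaces. In \S\ref{sec:obstruction}, we construct a non-realizable local system. In \S\ref{sec:proof}, we prove Theorem~\ref{thm:main}.

\subsection{Background on algebraicity and its failure}

Chromatic algebraicity begins with Bousfield's classification of $K$-local spectra at odd primes \cite{Bous85} and with Franke's manuscript \cite{Franke}. Barthel, Schlank and Stapleton proved an asymptotic form \cite{BSS}. Pstr\k{a}gowski obtained equivalences at individual large primes \cite{Pst}, and his bound was improved in \cite{PP}. These results, and the monoidal refinement \cite{Barkan}, concern stable $\infty$-categories. Balderrama and Pstr\k{a}gowski have constructed deformations of non-additive $\infty$-categories, including that of $K(n)$-local $\E_\infty$-rings \cite{BP}. We know of no earlier result which decides the question considered here.

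In the negative direction, Schwede used his $p$-order to show that the $p$-local stable homotopy category is not algebraic \cite{Schwede}. By (\ref{eq:franke}), no invariant of triangulated categories can do the same for $E(n)$-local spectra at large primes.

Our obstruction is a Morava $K$-theory version of Carlsson's counterexample to Steenrod's equivariant Moore space problem \cite{Carlsson}. It uses Carlson's modules $L_\zeta$ \cite{Carlson}, in the spirit of Benson and Habegger \cite{BH}. The passage from cubical diagrams to modules over a polynomial ring is the one underlying Yanagawa's straight modules \cite{Yanagawa}. Limits in higher homotopy categories have been studied systematically by Raptis \cite{Raptis}.

\subsection{Conventions}

Fix a prime $p$ and a height $0<n<\infty$. We write $K=K(n)$, with a chosen $\E_1$-structure, so that $K_*=\F[v_n^{\pm1}]$ and $|v_n|=2p^n-2$. The letter $\V$ denotes a homological localization of spectra in which $K$ is local, and $\mathbf 1$ denotes its unit. Every acyclic spectrum of such a localization is $K$-acyclic, so localization does not change $K$-homology.

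All $\infty$-categories are locally small. We obtain $h_k\C$ by $(k-1)$-truncating mapping spaces, and write $h\C=h_1\C$. Mapping spaces, mapping spectra and homotopy classes are denoted by $\Map$, $\map$ and $[-,-]$. A functor is left exact if it preserves finite limits. A stable $\infty$-category is $\Z$-linear if it admits an action of $\Perf(\Z)$ which is exact in each variable. A \emph{lattice} is a finitely generated free abelian group.

\section{Tangent $\infty$-categories and homotopy $2$-categories}\label{sec:tangent}

In this section, $\C$ and $\D$ are $\infty$-categories with finite limits and $\Psi\colon h_2\C\to h_2\D$ is an equivalence. We compare their tangent $\infty$-categories.

\subsection{Retractive objects}

\begin{lemma}\label{lem:pullback}
Whether a square in $\C$ is a pullback depends only on its image in $h_2\C$.
\end{lemma}

\begin{proof}
The comparison map $W\to X\times_ZY$ is an equivalence if and only if, for every $T\in\C$, the map
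\[
\Map(T,W)\to\Map(T,X)\times_{\Map(T,Z)}\Map(T,Y)
\]
is bijective on path components. The set of components of a pullback of spaces is unchanged if we replace the three spaces by their $1$-truncations.
\end{proof}

\begin{notation}
For $X\in\C$, let $\C_X=(\C_{/X})_{\id_X/}$. This is the pointed $\infty$-category of objects $M$ equipped with maps $s\colon X\to M$ and $r\colon M\to X$ and a homotopy $rs\simeq\id$. The forgetful functor $\C_X\to\C$ preserves and reflects pullbacks. The tangent $\infty$-category at $X$ is
\[
\Sp(\C_{/X})=\varprojlim\big(\cdots\xrightarrow{\Omega}\C_X\xrightarrow{\Omega}\C_X\big).
\]
\end{notation}

Passing to a slice usually costs one level of truncation. For retractive objects, the splittings compensate for this.

\begin{lemma}\label{lem:retractive}
The functor $\C_X\to(h_2\C)_X$ is essentially surjective. On mapping spaces, it induces a bijection on $\pi_0$ and an isomorphism on $\pi_1$ based at the zero map.
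\end{lemma}

\begin{proof}
Objects, morphisms and homotopies lift along $\C\to h_2\C$, which gives the first claim. For $M,N\in\C_X$, there is a fibre sequence
\begin{gather*}
\Map_{\C_X}(M,N)\to\Map_\C(M,N)\to Q,\\
Q=\Map_\C(X,N)\times_{\Map_\C(X,X)}\Map_\C(M,X),
\end{gather*}
in which all spaces are pointed by the zero maps of $\C_X$. Both maps to $\Map_\C(X,X)$ have pointed sections. Hence, for $k\ge1$, the group $\pi_kQ$ is the fibre product of the $k$-th homotopy groups of the three spaces.

The map $\pi_2\Map_\C(M,N)\to\pi_2Q$ is surjective. Indeed, a pair $(\alpha,\beta)$ with common image $\gamma$ lifts to $r^*\alpha+s_*\beta-s_*r^*\gamma$. It follows that
\[
\pi_1\Map_{\C_X}(M,N)=\ker\big(\pi_1\Map_\C(M,N)\to\pi_1Q\big).
\]
The same descriptions hold in $h_2\C$, which proves the claim on $\pi_1$.

Finally, the set of components of the fibre depends only on the $1$-truncation of $\Map_\C(M,N)$, on $\pi_0Q$, and on the $1$-truncation of the base point component of $Q$, together with the maps between them. None of these changes when we pass to $h_2\C$.
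\end{proof}

In the homotopy category of a pointed $\infty$-category, we call a pair of composable maps a \emph{fibre sequence} if it extends to a pullback square whose remaining corner is zero.

\begin{lemma}\label{lem:psiX}
Let $X\in\C$ and $X'=\Psi X$. Then $\Psi$ induces an equivalence $\Psi_X\colon h\C_X\to h\D_{X'}$ which
\begin{enumerate}
\item is compatible with the forgetful functors to $h\C$ and $h\D$,
\item commutes with $\Omega$, compatibly with the group structure on loop objects, and
\item preserves and reflects fibre sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:retractive} identifies both homotopy categories with that of $(h_2\C)_X$, which gives (1). It also identifies the group-valued bifunctors $\pi_1\Map(-,-)$. Since $\Omega N$ represents $\pi_1\Map(-,N)$, we get (2).

For (3), take two composable maps in $\C_X$ and a nullhomotopy of their composite. By Lemma~\ref{lem:retractive}, the image of these data in $(h_2\D)_{X'}$ lifts, up to equivalence, to $\D_{X'}$. By Lemma~\ref{lem:pullback}, the lifted square is a pullback if the original one is. The converse follows by symmetry.
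\end{proof}

\subsection{Stabilization}

\begin{definition}
A \emph{linearization} at $X\in\C$ is a left exact functor $\rho\colon\C_X\to\M$ to a stable $\infty$-category such that $\rho\circ\Omega^\infty\colon\Sp(\C_{/X})\to\M$ is an equivalence.
\end{definition}

\begin{theorem}\label{thm:tangent}
Let $\rho\colon\C_X\to\M$ be a linearization, and let $\T=\Sp(\D_{/\Psi X})$. Then
\[
\Lambda=\rho\circ\Psi_X^{-1}\circ\Omega^\infty\colon h\T\to h\M
\]
is an equivalence of categories which preserves fibre sequences.
\end{theorem}

\begin{proof}
Each of the three factors preserves fibre sequences, so we only have to show that $\Lambda$ is an equivalence.

Let $\mathcal W_\C$ be the category of sequences $(M_k)_{k\ge0}$ in $h\C_X$ equipped with isomorphisms $M_k\cong\Omega M_{k+1}$. The functor $h\Sp(\C_{/X})\to\mathcal W_\C$ is essentially surjective. On morphisms, it fits into the Milnor sequence
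\[
0\to{\varprojlim_k}^1\,[M_k,\Omega N_k]\to[M,N]\to\varprojlim_k\,[M_k,N_k]\to0.
\]
Since $\rho\circ\Omega^\infty$ is an equivalence, $[M,N]\to[M_0,N_0]$ is injective. Thus the $\varprojlim^1$-term always vanishes, and $h\Sp(\C_{/X})\simeq\mathcal W_\C$.

Define $\mathcal W_\D$ in the same way, using $\D_{\Psi X}$. By Lemma~\ref{lem:psiX}(2), the functor $\Psi_X$ gives an equivalence $\mathcal W_\C\simeq\mathcal W_\D$ which identifies the towers of groups $[M_k,\Omega N_k]$. The $\varprojlim^1$-terms therefore vanish for $\T$ as well. We obtain equivalences
\[
h\T\simeq\mathcal W_\D\simeq\mathcal W_\C\simeq h\Sp(\C_{/X})\simeq h\M,
\]
whose composite is $\Lambda$.
\end{proof}

\section{Polynomial objects}\label{sec:polynomial}

In this section, we find objects whose tangent $\infty$-categories carry many commuting operators.

\begin{notation}
Let $A_d=\mathbf 1[t_1,\dots,t_d]$ be the monoid algebra of $\mathbb N^d$ in $\V$. It is a commutative algebra, and $\Mod_{A_d}(\V)\simeq\Fun(\mathrm B\mathbb N^d,\V)$.
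\end{notation}

\begin{definition}\label{def:poly}
Let $\C$ have finite limits and a functor $\pi_0\colon h\C\to\mathrm{Ab}$. An object $X\in\C$ is \emph{$d$-polynomial} over $\V$ if there are
\begin{enumerate}
\item a commutative algebra $B$ in $\V$ which has the commutative algebra $A_d$ as a retract,
\item a linearization $\rho\colon\C_X\to\Mod_B(\V)$, and
\item a natural isomorphism $\pi_0\rho(M)\cong\ker(\pi_0M\to\pi_0X)$.
\end{enumerate}
\end{definition}

\subsection{Ring spectra}

\begin{proposition}\label{prop:rings}
For $1\le m\le\infty$, the object $A_d\in\Alg_{\E_m}(\V)$ is $d$-polynomial over $\V$.
\end{proposition}

\begin{proof}
Write $A=A_d$. The fibre of the augmentation defines a left exact functor $\rho$ from $\Alg_{\E_m}(\V)_A$ to the $\infty$-category of operadic $\E_m$-modules over $A$. By \cite[7.3.4.7, 7.3.4.13]{HA}, it induces an equivalence on stabilizations, so it is a linearization. Since the augmentation is split, condition (3) holds.

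For $m=\infty$, operadic modules are ordinary modules and we take $B=A$. For finite $m$, they are left modules over the factorization homology of $A$ on $S^{m-1}\times\mathbb R$ \cite{Francis}. As $A$ is commutative, this is the tensor $B=S^{m-1}\otimes A$ formed in commutative algebras \cite[5.5.3.8]{HA}. A point of $S^{m-1}$ exhibits $A$ as a retract of $B$.
\end{proof}

\subsection{Periodic spaces}

We use the following results of Bousfield, Kuhn and Heuts \cite{Bous01,Kuhn}, \cite[\S\S2--3]{Heuts}. All spaces are $p$-local. Choose a finite complex $V=\Sigma V'$ of type $n+1$ as in these references, and let $P_V$ denote nullification with respect to $V$.
\begin{enumerate}
\item[(H1)] For a suitable $c\ge1$, the $\infty$-category $\Svn$ is equivalent to the full subcategory of pointed spaces spanned by the $c$-connected, $V$-null spaces whose $v_i$-periodic homotopy groups vanish for $i<n$. This subcategory is closed under $Y\mapsto P_V\Sigma Y$.
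\item[(H2)] On this subcategory, $L_{T(n)}\Sigma^\infty$ exhibits $\Sp_{T(n)}$ as the stabilization of $\Svn$. Its right adjoint $\Omega^\infty_{T(n)}$ satisfies $\Phi\,\Omega^\infty_{T(n)}\simeq\id$.
\item[(H3)] The functor $\Phi\colon\Svn\to\Sp_{T(n)}$ has a left adjoint $\Theta$.
\end{enumerate}
We identify $\Svn$ with the subcategory in (H1), which is closed under finite products.

\begin{lemma}\label{lem:straightening}
For $X\in\Svn$, taking fibres gives an equivalence $(\Svn)_X\simeq\Fun(X,\Svn)$.
\end{lemma}

\begin{proof}
Retractive spaces over $X$ are the same as functors from $X$ to pointed spaces. So it is enough to check that a retractive space $M$ lies in $\Svn$ if and only if its fibre $F$ does. The section splits the long exact sequences of ordinary and of periodic homotopy groups. This takes care of connectivity, $p$-locality and the vanishing condition. As $X$ is $V$-null, we also have $\Map_*(V,F)\simeq\Map_*(V,M)$, which takes care of nullity.
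\end{proof}

\begin{lemma}\label{lem:null}
If $Z\to X$ is a $P_V$-equivalence of connected spaces, then restriction $\Fun(X,\Sp_{T(n)})\to\Fun(Z,\Sp_{T(n)})$ is an equivalence.
\end{lemma}

\begin{proof}
We may test this on spaces of objects and of arrows. It thus suffices to show that $\mathrm{BAut}(N)$ is $V$-null whenever $N$ is an object of $\Sp_{T(n)}$ or of $\Fun(\Delta^1,\Sp_{T(n)})$. In both cases the spectrum $\map(N,N)$ is $T(n)$-local. The complex $V'$ is connected and $T(n)$-acyclic, so
\[
\Map_*(V,\mathrm{BAut}(N))\simeq\Map_*(V',\Omega^\infty\map(N,N))\simeq *.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:spaces}
For every $d$, the $\infty$-category $\Svn$, with the functor $\pi_0\Phi$, has an object which is $d$-polynomial over $\Sp_{T(n)}$.
\end{proposition}

\begin{proof}
Put $Y=\Theta(\mathbf 1)$. Passing to left adjoints in (H2) gives $L_{T(n)}\Sigma^\infty Y\simeq\mathbf 1$. Set
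\[
Z=(\Sigma Y)^d,\qquad X=(P_V\Sigma Y)^d.
\]
Then $X\in\Svn$. The map $Z\to X$ is a $P_V$-equivalence, since nullification commutes with finite products.

By Lemma~\ref{lem:straightening} and (H2), applying $\Phi$ to fibres defines a linearization
\[
\rho\colon(\Svn)_X\simeq\Fun(X,\Svn)\to\Fun(X,\Sp_{T(n)}).
\]
By Lemma~\ref{lem:null}, evaluation at the base point identifies the target with modules over the $\E_1$-algebra $L_{T(n)}\Sigma^\infty_+\Omega Z$. By James's theorem, $\Sigma^\infty_+\Omega\Sigma Y$ is the free $\E_1$-algebra on $\Sigma^\infty Y$, so its $T(n)$-localization is $\mathbf 1[t]$. Hence $L_{T(n)}\Sigma^\infty_+\Omega Z\simeq A_d$ as $\E_1$-algebras, and we take $B=A_d$.

Finally, if $M$ is retractive over $X$ with fibre $F$, then $\Phi F\to\Phi M\to\Phi X$ is a split fibre sequence. This gives condition (3).
\end{proof}

\section{A non-realizable local system}\label{sec:obstruction}

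In this section, we construct a local system whose reduction mod $p$ does not occur in the homotopy of a diagram of $K$-modules. It is important for our application to exclude direct summands as well.

For a finite simplicial complex $T$, let $J_T$ be its poset of nonempty faces, ordered by reverse inclusion. Local systems on $T$ are the functors on $J_T$ which invert all morphisms. We write $H^*(T;-)$ for the derived limits of an arbitrary functor on $J_T$. For local systems, this is the usual cohomology.

\begin{definition}
A functor $\mathcal L$ from $J_T$ to $\F$-vector spaces is \emph{weakly realizable} if there is a functor $Y\colon J_T\to\Mod_K$ such that $\pi_*Y$ is concentrated in degrees divisible by $2p^n-2$ and $\mathcal L$ is a direct summand of $\pi_0Y$.
\end{definition}

\begin{lemma}\label{lem:leibniz}
Let $\mathcal L$ be weakly realizable. If $x\in H^j(T;\F)$ and $y\in H^s(T;\mathcal L)$ satisfy $xy=0$, then
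\[
Q_n(x)\,y\in x\cdot H^{s+2p^n-1}(T;\mathcal L),
\]
where $Q_n$ is the Milnor primitive.
\end{lemma}

\begin{proof}
The Whitehead filtration of $Y$ is a module over that of the constant diagram $K$. Taking limits, we get a spectral sequence with $E_2$-term $H^*(T;\pi_*Y)$. It is a module over the Atiyah--Hirzebruch spectral sequence for $K^*(T)$.

In both spectral sequences, the first differential which can be nonzero is $d_{2p^n-1}$. In the one for $K^*(T)$, it is a unit multiple of $v_nQ_n$, since $Q_n$ is the first $k$-invariant of connective Morava $K$-theory \cite[IX.7]{Rudyak}. Dividing by $v_n$ and by this unit, we obtain an operator $D$ of degree $2p^n-1$ on $H^*(T;\pi_0Y)$ such that
\[
D(xy)=Q_n(x)\,y\pm x\,D(y).
\]
The inclusion of $\mathcal L$ and the projection onto it induce $H^*(T;\F)$-linear maps. Composing $D$ with them gives an operator on $H^*(T;\mathcal L)$ which satisfies the same identity. The claim follows.
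\end{proof}

\begin{proposition}\label{prop:lattice}
There are a finite simplicial complex $T$ and a local system of lattices $L$ on $T$ such that $L/p$ is not weakly realizable.
\end{proposition}

\begin{proof}
Let $G=(\Z/p)^4$ and $H^*=H^*(G;\F)$. Choose a basis $a_1,\dots,a_4$ of $H^1$, and put $b_i=\beta a_i$. At every prime, $H^*$ is free over $\F[b_1,\dots,b_4]$ on the square-free monomials in the $a_i$. The operation $Q_n$ is a derivation with $Q_na_i=b_i^{p^n}$ and $Q_nb_i=0$. Consider the class
\[
x=\beta(a_4b_4+a_1a_2a_3)=b_4^2+b_1a_2a_3-a_1b_2a_3+a_1a_2b_3\in H^4.
\]
It is a Bockstein, so it has an integral lift.

As a polynomial in $b_4$, the class $x$ is monic of degree two. Hence it is not a zero divisor, and each of its nonzero multiples involves $b_4$. The class $Q_nx$ does not involve $b_4$. It is nonzero, because the coefficient of $a_3$ in it is $b_1b_2^{p^n}-b_1^{p^n}b_2$. Therefore
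\begin{equation}\label{eq:notin}
Q_nx\notin xH^*.
\end{equation}

Let $\Omega^4$ be the fourth syzygy of $\Z$ in a resolution by finitely generated free $\Z G$-modules. Represent an integral lift of $x$ by a map $\Omega^4\to\Z$. Adding the augmentation of $\Z G$, we define a $\Z G$-lattice $L$ by the exact sequence
\[
0\to L\to\Omega^4\oplus\Z G\to\Z\to0.
\]
This sequence stays exact mod $p$. For $i\ge4$, dimension shifting identifies $H^i(G;\Omega^4/p)$ with $H^{i-4}$; for $i=4$ this uses that the norm acts by zero on $\F$. Under this identification, the map to $H^i$ is multiplication by $\pm x$, which is injective. The connecting homomorphism
\[
\partial\colon H^i\to H^{i+1}(G;L/p)
\]
is thus surjective for $i\ge3$, and has kernel $xH^{i-4}$ for $i\ge4$. It is $H^*$-linear up to sign.

Put $y=\partial(1)\in H^1(G;L/p)$. Using (\ref{eq:notin}) and $2p^n\ge4$, we find
\[
xy=0,\qquad x\cdot H^{2p^n}(G;L/p)=0,\qquad Q_n(x)\,y=\pm\partial(Q_nx)\ne0.
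\]
Choose a finite simplicial complex $T$ with a $(2p^n+5)$-connected map to $\mathrm BG$, and pull $L$ back to $T$. Cohomology with local coefficients is unchanged in degrees at most $2p^n+4$, so these three statements also hold on $T$. By Lemma~\ref{lem:leibniz}, $L/p$ is not weakly realizable.
\end{proof}

\section{Non-existence of algebraic models}\label{sec:proof}

In this section, we prove a stable non-algebraicity statement and deduce Theorem~\ref{thm:main} from it. Fix $T$ and $L$ as in Proposition~\ref{prop:lattice}, and identify the vertex set of $T$ with $\{1,\dots,d\}$. The number $d$ depends only on $p$ and $n$.

\subsection{Modules with many commuting operators}

\begin{theorem}\label{thm:stable}
Let $B$ be a commutative algebra in $\V$ which has $A_d$ as a retract. Let $\T$ be a stable $\infty$-category, and let $\Lambda\colon h\T\to h\Mod_B(\V)$ be an equivalence which preserves fibre sequences. Then there is no exact functor $\lambda\colon\Perf(\Z)\to\T$ with $\Lambda\lambda(\Z)\cong B$.
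\end{theorem}

Throughout this subsection, we suppose that such a $\lambda$ exists. Note that $\Lambda$ is additive, being an equivalence. Applying it to $\Omega M\to0\to M$ shows that it commutes with shifts on isomorphism classes of objects.

\begin{notation}
Let $I$ be the poset of subsets of $\{1,\dots,d\}$, ordered by inclusion. For $S\in I$, put $t_S=\prod_{i\in S}t_i$. Let $\T_S\subseteq\T$ be the full subcategory of those $M$ for which $t_S$ acts invertibly on $\Lambda M$. We abbreviate $t_1,\dots,t_d$ to $t$.
\end{notation}

\begin{lemma}\label{lem:cube}
There are exact localization functors $\ell_S\colon\T\to\T$ with image $\T_S$. They assemble into a functor $I\to\Fun(\T,\T)$, and there is an isomorphism of $I$-diagrams in the homotopy category
\[
\Lambda\,\ell_S\,\lambda(\Z)\cong B[t_S^{-1}].
\]
\end{lemma}

\begin{proof}
Given $M\in\T$, transport the map $\Lambda M\to(\Lambda M)[t_S^{-1}]$ to a map $M\to M'$ with $M'\in\T_S$. It induces a bijection on $[-,N]$ for every $N\in\T_S$. Since $\T_S$ is closed under shifts, it also induces an equivalence on mapping spectra into $N$. So $\T_S$ is a reflective stable subcategory, and its localization functor $\ell_S$ is exact.

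If $S\subseteq S'$, then $\T_{S'}\subseteq\T_S$. Hence the space of natural transformations $\ell_S\to\ell_{S'}$ under the identity is contractible. The full subcategory of $I\times\Fun(\T,\T)_{\id/}$ spanned by the pairs $(S,\ell_S)$ therefore projects to $I$ by an equivalence. Inverting this equivalence gives the required functor.

The last claim holds objectwise by construction. The isomorphisms are compatible because there is only one homotopy class of maps $B[t_S^{-1}]\to B[t_{S'}^{-1}]$ under $B$.
\end{proof}

\begin{construction}\label{con:G}
For a diagram $N\colon I^{op}\to\Perf(\Z)$, form the coend
\[
\Xi(N)=\int^{S\in I}\ell_S\,\lambda(N(S))\in\T.
\]
This is a finite colimit, and $\Xi$ is an exact functor. Using the retraction $B\to A_d$, define a second exact functor
\[
\delta\colon\Mod_B(\V)\to\Fun(\mathrm B\mathbb N^d,\Mod_K),\qquad\delta(M)=K\otimes(A_d\otimes_BM).
\]
The composite $\Gamma=\delta\circ\Lambda\circ\Xi$ is a functor of homotopy categories. It is additive and preserves fibre sequences. Each $\pi_*\Gamma(N)$ is a graded $K_*[t]$-module.
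\end{construction}

\begin{construction}
Let $N$ be a diagram of lattices on $I^{op}$. For $a\in\Z^d$, put $S(a)=\{i\mid a_i<0\}$, and let
\[
\widetilde N=\bigoplus_{a\in\Z^d}N(S(a))/p.
\]
We make this a $\Z^d$-graded $\F[t]$-module by letting $t_i$ act through the restriction maps $N(S(a))\to N(S(a+e_i))$. The functor $N\mapsto\widetilde N$ preserves short exact sequences of diagrams of lattices.
\end{construction}

\begin{lemma}\label{lem:homotopy}
For every diagram of lattices $N$, there is an isomorphism of graded $K_*[t]$-modules $K_*\otimes_{\F}\widetilde N\cong\pi_*\Gamma(N)$, where $\widetilde N$ is placed in homotopical degree zero.
\end{lemma}

\begin{proof}
Let $\Z_S$ be the representable diagram, whose value is $\Z$ on subsets of $S$ and zero elsewhere. By the co-Yoneda lemma, $\Xi(\Z_S)\simeq\ell_S\lambda(\Z)$, naturally in $S$. Lemma~\ref{lem:cube} then gives natural isomorphisms
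\[
\pi_*\Gamma(\Z_S)\cong K_*[t][t_S^{-1}]\cong K_*\otimes_{\F}\widetilde{\Z_S}.
\]
By additivity, the claim holds naturally on finite sums of representables.

Every diagram of lattices $N$ fits into a short exact sequence
\[
0\to N'\to C\to N\to0,\qquad C=\bigoplus_{S\in I}N(S)\otimes\Z_S,
\]
in which $N'$ is again a diagram of lattices. Thus $N$ has a presentation by finite sums of representables, which are projective, and $N\mapsto\widetilde N$ preserves this presentation. The isomorphism above therefore extends uniquely to a natural transformation $\eta_N\colon K_*\otimes_{\F}\widetilde N\to\pi_*\Gamma(N)$.

We show that $\eta_N$ is an isomorphism by induction on the largest cardinality of a set on which $N$ is nonzero, starting from $N=0$. This number is smaller for $N'$ than for $N$, so $\eta_{N'}$ and $\eta_C$ are isomorphisms. In particular, $\pi_*\Gamma(N')\to\pi_*\Gamma(C)$ is injective. Since $\Gamma(N')\to\Gamma(C)\to\Gamma(N)$ is a fibre sequence, the second map identifies $\pi_*\Gamma(N)$ with the cokernel of the first. Hence $\eta_N$ is an isomorphism.
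\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The face poset $J_T$ is a subposet of $I^{op}$. Any set lying between two nonempty faces is itself a nonempty face. We may therefore extend $L$ by zero to a diagram of lattices $N$ on $I^{op}$.

Although $\Gamma$ is defined only on homotopy categories, its value $\Gamma(N)$ is a coherent diagram $\mathrm B\mathbb N^d\to\Mod_K$. Let $Y$ be its restriction along the functor
\[
J_T\to\mathrm B\mathbb N^d,\qquad(S\supseteq S')\mapsto t_{S\smallsetminus S'}.
\]
By Lemma~\ref{lem:homotopy}, $\pi_*Y$ is concentrated in degrees divisible by $2p^n-2$. The diagram $\pi_0Y$ has value $\widetilde N$ at every face, and its transition maps are multiplications by the monomials $t_{S\smallsetminus S'}$. Writing $e_S=\sum_{i\in S}e_i$, we can use the grading of $\widetilde N$ to split this diagram:
\[
\pi_0Y\cong\bigoplus_{b\in\Z^d}\big(S\mapsto\widetilde N_{b-e_S}\big).
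\]
The summand for $b=0$ is $S\mapsto N(S)/p$, which is $L/p$. So $L/p$ is weakly realizable, contradicting Proposition~\ref{prop:lattice}.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:final}

\begin{theorem}\label{thm:general}
Let $\C$ be an $\infty$-category with finite limits and a functor $\pi_0\colon h\C\to\mathrm{Ab}$. If $\C$ has an object which is $d$-polynomial over $\V$, for the integer $d$ fixed above, then $\C$ has no algebraic model.
\end{theorem}

\begin{proof}
Let $X$, $B$ and $\rho$ be as in Definition~\ref{def:poly}, and let $(\D,\Psi)$ be a model. Put $X'=\Psi X$ and $\T=\Sp(\D_{/X'})$. Theorem~\ref{thm:tangent} gives an equivalence $\Lambda\colon h\T\to h\Mod_B(\V)$ which preserves fibre sequences. Choose $P\in\T$ with $\Lambda P\cong B$. By Theorem~\ref{thm:stable}, it suffices to show that each condition of Definition~\ref{def:model} produces an exact functor $\lambda\colon\Perf(\Z)\to\T$ with $\lambda(\Z)\simeq P$.

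If (b) holds, we take $\lambda=-\otimes P$.

If (a) holds, consider the functor
\[
U'\colon\T\to\D(\Z),\qquad U'(M)=\mathrm{fib}\big(U(\Omega^\infty M)\to U(X')\big).
\]
It is left exact, and hence exact. The map in its definition has a section. Using Lemma~\ref{lem:psiX}(1) and Definition~\ref{def:poly}(3), we get natural isomorphisms
\[
H_0U'(M)\cong\ker\big(\pi_0\Psi_X^{-1}\Omega^\infty M\to\pi_0X\big)\cong\pi_0\Lambda M\cong[P,M].
\]
By the stable Yoneda lemma, the class in $H_0U'(P)$ corresponding to $\id_P$ determines a natural map from $\map(P,-)$ to the underlying spectrum of $U'$. This map is an isomorphism on $\pi_0$ at every object. Both functors are exact, so it is an equivalence.

It follows that the exact functor
\[
\Perf(\Z)\to\Fun^{ex}(\T,\Sp)^{op},\qquad C\mapsto\map_{\D(\Z)}(C,U'(-))
\]
takes $\Z$ to the functor corepresented by $P$. The corepresentable functors form a full stable subcategory equivalent to $\T$, and $\Perf(\Z)$ is generated by $\Z$ under shifts and cofibres. So this functor factors through $\T$, which gives the required $\lambda$.
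\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the polynomial objects of Proposition~\ref{prop:spaces} and Proposition~\ref{prop:rings}.
\end{proof}

\end{document}
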